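\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\en}{\mathbf e}
\newcommand{\cc}{\mathbf c}
\newcommand{\nn}{\mathbf n}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Proof of Local Energy Decay for Non-Stationary Damped Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

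\begin{abstract}
We give a short proof of integrated local energy decay (ILED) for damped waves on slowly varying, asymptotically flat spacetimes with geometric control, a theorem of Arsenault and Tohaneanu. Their accompanying two point estimate, which allows large time variation, is false as stated. We give a counterexample, and prove that estimate under a condition on null rays which is necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}

A basic model for waves subject to friction is
\[
\pa_t^2u-\Delta_gu+a(x)\pa_tu=0,\qquad a\ge0 .
\]
If $g$ does not depend on time, the energy decreases at the rate $\int a|\pa_tu|^2$. On a compact manifold it decays exponentially under the geometric control condition (GCC), which asks that every ray meet $\{a>0\}$; see \cite{RT74,BLR92,Leb96}.

On an asymptotically flat space, energy also escapes to infinity, and a natural measure of decay is an integrated local energy (ILED) estimate in the spirit of Morawetz \cite{Mor68}. With damping on the trapped rays, local energy decay was obtained by Bouclet and Royer \cite{BR14} for product metrics and by Kofroth \cite{Kof} for stationary Lorentzian metrics. Kleinhenz and McNulty \cite{KM} allowed the damping to depend on time.

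Arsenault and Tohaneanu \cite[Theorem 2.4]{AT} consider time-dependent metrics. Their theorem has two parts. Part (i) asserts that the GCC implies a two point estimate, which bounds the local energy by the initial and final energies and a lower order term. Part (ii) asserts ILED when, in addition, the metric varies slowly.

We prove part (ii) in full, with a weaker slow variation hypothesis. \emph{Part (i) cannot be proved as stated, because it is false.} A time-dependent metric can feed energy into a trapped ray at exactly the rate at which the damping removes it. Amplification by time-dependent media is well known \cite{PR89,CR08}, and Section~\ref{sec:example} gives an explicit example in which the two effects cancel. In place of part (i), we prove its conclusion for every operator for which it is true. These are the operators for which the estimate holds along each single ray.

The proof has three steps.
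\begin{enumerate}
\item The interior is controlled by a compactness argument on a time interval of fixed length, in which a defect measure is transported along rays.
\item The exterior is controlled by one classical Morawetz multiplier.
\item For slowly varying metrics, the lower order term is removed by elliptic unique continuation from $\{a>0\}$.
\end{enumerate}
The argument of \cite{AT} uses escape functions, the Fefferman--Phong inequality, parametrices, ILED for small perturbations, and the exterior, Carleman and low frequency estimates of Metcalfe, Sterbenz and Tataru \cite{MST20}. We need none of these as inputs. Beyond basic energy estimates and pseudodifferential calculus, we quote the existence of defect measures and two textbook facts on elliptic equations. Gaussian beams are quoted only to show necessity. The price is that our constants are not explicit.

The individual tools are not new. Defect measures are due to G\'erard \cite{Ger91} and Tartar \cite{Tar90}, and Lebeau \cite{Leb96} applied them to damped waves. Compactness over time translates is used by Kleinhenz \cite{Kle}, and sequences of rough metrics by Burq, Dehman and Le Rousseau \cite{BDL24}. The multiplier comes from \cite{St05,MS06}, and cutting it off to the exterior follows \cite{MST20}. Removing a compact error by unique continuation goes back to \cite{RT74,BLR92}.

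\section{Preliminaries and Setup}

\subsection{The Damped Wave Operator}

We write $z=(t,x)\in[0,\infty)\times\R^3$, $r=|x|$, $B_R=\{r<R\}$, $\pa=(\pa_t,\nabla)$ and $u_\alpha=\pa_\alpha u$. Greek indices run from $0$ to $3$, Latin indices run from $1$ to $3$, and repeated indices are summed. With $D=-i\pa$, our operator is
\[
P=D_\alpha g^{\alpha\beta}D_\beta+iaD_t=-\pa_\alpha g^{\alpha\beta}\pa_\beta+a\pa_t .
\]
Here $g=(g^{\alpha\beta})$ is a smooth inverse Lorentzian metric, and $a\in C_c^\infty(\R^3)$ is non-negative and not identically zero. For $\zeta=(\tau,\xi)$, set
\[
p(z,\zeta)=g^{\alpha\beta}\zeta_\alpha\zeta_\beta,\qquad \en(z,\zeta)=-g^{00}\tau^2+g^{ij}\xi_i\xi_j .
\]
As in \cite{AT}, $\pa_t$ is uniformly timelike and the slices $\{t=\mathrm{const}\}$ are uniformly spacelike. We use this in the form
\begin{equation}\label{coercive}
\en(z,\zeta)\ge c_0|\zeta|^2,\qquad c_0>0 .
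\end{equation}

\subsection{Local Energy Norms}

Let $A_R=\{R\le\la x\ra\le2R\}$ and $A_{\le R}=\{\la x\ra\le 2R\}$. On a time interval $[0,T]$, define
\begin{gather*}
\|u\|_{LE}=\sup_{j\ge0}\|\la x\ra^{-1/2}u\|_{L^2([0,T]\times A_{2^j})},\qquad
\|F\|_{LE^*}=\sum_{j\ge0}\|\la x\ra^{1/2}F\|_{L^2([0,T]\times A_{2^j})},\\
\|u\|_{LE^1}=\|\pa u\|_{LE}+\|\la x\ra^{-1}u\|_{LE}.
\end{gather*}
We abbreviate
\[
\|u\|_X=\|u\|_{LE^1}+\|\pa u\|_{L^\infty L^2},\qquad \|F\|_N=\|F\|_{LE^*+L^1L^2}.
\]
Without damping, the ILED estimate $\|u\|_X\lesssim\|\pa u(0)\|_{L^2}+\|Pu\|_N$ holds for small perturbations of Minkowski space \cite{MS06,MT12} and for many non-trapping metrics \cite{MST20}. Trapping rules it out \cite{Ral69,Sb15}.

By Hardy's inequality and the inclusion $LE^*\subset L^2L^2$, we have
\begin{gather}
\int_0^T\!\!\int|F|\big(|\pa u|+\la x\ra^{-1}|u|\big)\lesssim\|F\|_N\|u\|_X,\label{dual}\\
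\int_0^{T-S}\|F\|_{L^1([s,s+S];L^2)}^2\,ds\lesssim S^2\|F\|_N^2,\qquad 1\le S\le T.\label{window}
\end{gather}

\subsection{Asymptotically Flat Metrics}

Let $m$ be the Minkowski metric, and let
\[
\|h\|_{AF}=\sum_{|\gamma|\le2}\sum_{j\ge0}\|\la x\ra^{|\gamma|}\pa^\gamma h\|_{L^\infty([0,\infty)\times A_{2^j})}.
\]
Following \cite{MST20,AT}, we assume $\|g-m\|_{AF}\le M_0$. We fix $R_0\ge1$ so that $\supp a\subset\overline B_{R_0}$ and the $AF$ norm of $g-m$ over $\{r>R_0\}$ is at most a small absolute constant $\cc$. In particular,
\begin{equation}\label{kappa}
\kappa_j:=\sup_{\rho_j\le r\le2\rho_j}\big(|g-m|+r|\pa g|\big),\quad \rho_j:=2^jR_0,\qquad\text{satisfy}\qquad \sum_{j\ge0}\kappa_j\le C\cc
\end{equation}
with $C$ absolute. We will use the regions
\[
B=B_{3R_0/2}\subset A_{\le R_0},\qquad A=\{R_1<r<\tfrac32R_0\},\qquad R_1=\tfrac54R_0 .
\]
Constants not called absolute may depend on $c_0,M_0,R_0,a$ and on the constants in Assumptions~\ref{gcc} and~\ref{ray} below. They never depend on $T$ or on the particular metric.

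\subsection{Energy Estimates}

By density, we may take $u$ real, smooth and compactly supported in $x$. Its energy $E[u](t)=\frac12\int\en(z,\pa u)\,dx\approx\|\pa u(t)\|_{L^2}^2$ obeys
\begin{equation}\label{energy}
\frac{d}{dt}E[u]=\int\Big(Pu\,u_t-au_t^2+\tfrac12(\pa_tg^{\alpha\beta})u_\alpha u_\beta\Big)dx .
\end{equation}
Gronwall's inequality gives, for a bounded interval $I$ and any $s\in I$,
\begin{equation}\label{finite}
\|\pa u\|_{L^\infty(I;L^2)}\lesssim_{|I|}\|\pa u(s)\|_{L^2}+\|Pu\|_{L^1(I;L^2)} .
\end{equation}
Asymptotic flatness and \eqref{dual} give
\begin{equation}\label{supenergy}
\|\pa u\|_{L^\infty L^2}^2\lesssim E[u](0)+\|Pu\|_N\|u\|_X+\|u\|_{LE^1}^2 .
\end{equation}

\subsection{The Geometric Control Condition}

On $\{p=0\}$ we have $\tau\pa_\tau p=-\en$, so $|\tau|\approx|\pa_\tau p|\approx|\zeta|$. A \emph{ray} is a null bicharacteristic parametrized by $t$. Equivalently, it is an integral curve of $-\tau\en^{-1}H_p$ in $\{p=0,\ \zeta\ne0\}$. We state the GCC in this parametrization, which is the form used in \cite[Section 3.3]{AT}.

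\begin{assumption}[Geometric Control Condition]\label{gcc}
There are $L,\delta>0$ such that $\int_{t_1}^{t_1+L}a(x(t))\,dt\ge\delta L$ for every ray that lies in $\overline B_{R_0}$ during $[t_1,t_1+L]$.
\end{assumption}

Motivated by \eqref{energy}, we define the \emph{energy of a ray}, up to a constant factor, by
\[
\cE(t)=\exp\int^t\lambda(z(s),\zeta(s))\,ds,\qquad \lambda=\frac{\pa_tp-2a\tau^2}{\en}.
\]
The function $\lambda$ is bounded, and homogeneous of degree $0$ in $\zeta$.

\begin{assumption}[Two point condition on rays]\label{ray}
There is $C_0$ such that every ray that lies in $\overline B_{R_0}$ during $[t_1,t_2]$ satisfies
\begin{equation}\label{rayineq}
\int_{t_1}^{t_2}\cE(t)\,dt\le C_0\big(\cE(t_1)+\cE(t_2)\big).
\end{equation}
\end{assumption}

\subsection{The Main Result}

\begin{theorem}\label{main}
Let $P$ be an asymptotically flat damped wave operator satisfying \eqref{coercive}.
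\begin{enumerate}[label=(\roman*)]
\item The two point estimate
\begin{equation}\label{twopoint}
\|u\|_X\lesssim E[u](0)^{1/2}+E[u](T)^{1/2}+\|u\|_{L^2([0,T]\times A_{\le R_0})}+\|Pu\|_N
\end{equation}
holds uniformly in $T$ if and only if Assumption~\ref{ray} holds.
\item Suppose Assumption~\ref{gcc} holds. There is $\epsilon_0=\epsilon_0(c_0,M_0,R_0,a,L,\delta)>0$ such that, if $\|\pa_tg\|_{L^\infty}\le\epsilon_0$, then uniformly in $T$
\begin{equation}\label{iled}
\|u\|_X\lesssim E[u](0)^{1/2}+\|Pu\|_N .
\end{equation}
\item Some operators $P$ satisfy Assumption~\ref{gcc} but neither \eqref{twopoint} nor \eqref{iled}.
\end{enumerate}
\end{theorem}

Since $\|\pa_tg\|_{L^\infty}\le\|\pa_tg\|_{AF}$, part (ii) contains \cite[Theorem 2.4(ii)]{AT}. Part (iii) disproves \cite[Theorem 2.4(i)]{AT}. It also answers in the negative the question, raised there, of whether ILED holds with no smallness assumption. The following substitutes do hold under the GCC alone.

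\begin{corollary}\label{cor}
Suppose Assumption~\ref{gcc} holds. Then \eqref{twopoint} holds with $a$ replaced by $\gamma a$, for every sufficiently large $\gamma$. It holds for $P$ itself if $\|a\pa_tu\|_{L^2L^2}$ is added to the right side.
\end{corollary}

\begin{remark}
In \cite{AT} the estimates are printed with $E[u]$ in place of $E[u]^{1/2}$, and the weight $\la x\ra^{-1}$ in $LE^1$ is printed on $\pa u$. We treat these as misprints and follow \cite{MST20}. The counterexample works with either reading.
\end{remark}

\section{High Frequency Analysis}

In this section we bound $\pa u$ in the ball $B$ by $\pa u$ in the shell $A$, up to lower order terms.

\subsection{Results on the Hamilton Flow}

\begin{lemma}\label{rays}
\begin{enumerate}[label=(\alph*)]
\item There is $\epsilon_1=\epsilon_1(c_0,M_0)>0$ such that Assumption~\ref{gcc} and the bound $\|\pa_tg\|_{L^\infty}\le\epsilon_1\delta$ imply Assumption~\ref{ray}.
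\item Under Assumption~\ref{ray}, inequality \eqref{rayineq} holds for rays lying in $B$, with a larger constant $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On rays, $\lambda\le C|\pa_tg|-ca$, where $C,c>0$ depend only on $c_0$ and $M_0$. For small $\epsilon_1$, the integral of $\lambda$ over any interval of length $L$ spent in $\overline B_{R_0}$ is at most $-c\delta L/2$. Hence $\cE(t)\lesssim e^{-c\delta(t-t_1)/2}\cE(t_1)$, and we integrate.

(b) In $\{r\ge R_0\}$, Hamilton's equations give $|\dot x|=1+O(\cc)$ and $|\ddot x|=O(\cc/r)$. Thus $(r^2)''=2|\dot x|^2+2x\cdot\ddot x\ge1$ there. If $r(t)>R_0$, then in one of the two time directions $r^2(t\pm s)\ge R_0^2+s^2/2$, so the ray leaves $B$ by $s=2R_0$. A ray in $B$ during $[t_1,t_2]$ is therefore in $\overline B_{R_0}$ during $[t_1+2R_0,t_2-2R_0]$. Since $\lambda$ is bounded, $\cE$ changes by a bounded factor over time $2R_0$.
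\end{proof}

\subsection{An Estimate on a Fixed Time Interval}

For $I=(s,s+S)$ with $S\ge3$, let $I'=(s,s+1)\cup(s+S-1,s+S)$.

\begin{lemma}\label{local}
Suppose Assumption~\ref{ray} holds. There is $K\ge1$, independent of $S$, and there are constants $C_S$, such that for all $s\ge0$ and all smooth solutions of $Pu=0$ in $I\times B$,
\[
\|\pa u\|_{L^2(I\times B)}^2\le K\|\pa u\|_{L^2(I'\times B)}^2+C_S\big(\|\pa u\|_{L^2(I\times A)}^2+\|u\|_{L^2(I\times B)}^2\big).
\]
\end{lemma}

\begin{proof}
We choose $K$ at the end. Suppose that for some $S$ no $C_S$ exists. After translating in time, $I=(0,S)$, and there are metrics $g_n$ satisfying our hypotheses uniformly, and solutions of $P_nu_n=0$, with
\[
\|\pa u_n\|_{L^2(I\times B)}=1,\qquad \|\pa u_n\|^2_{L^2(I'\times B)}\le 1/K,\qquad \|\pa u_n\|_{L^2(I\times A)}+\|u_n\|_{L^2(I\times B)}\to0 .
\]
The $g_n$ are bounded in $C^2$. Along a subsequence they converge in $C^{1,1/2}_{loc}$ to a metric $g$ with Lipschitz gradient. In this proof $p,\en,\lambda$ refer to $g$, and an index $n$ or $k$ refers to $g_n$ or $g_k$.

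\emph{Step 1: the measure.} We use the existence theorem for defect measures \cite[Theorem 1]{Ger91}, \cite{Tar90}, in its $H^1$ form. Since $u_n\rightharpoonup0$ in $H^1(I\times B)$, there are a subsequence and a Radon measure $\mu\ge0$ on $I\times B\times\mathbb S^3$ such that
\[
\la Qu_n,u_n\ra\to\int\sigma(Q)\,d\mu
\]
for every classical pseudodifferential operator $Q$ of order $2$, with principal symbol $\sigma(Q)$. Here and below, the kernel of $Q$ is compactly supported in $(I\times B)^2$. In particular, $|\pa u_n|^2dz$ converges vaguely to the projection of $\mu$. Hence $\mu$ is supported in $\{r\le R_1\}$, and
\begin{equation}\label{mass}
\mu\{t\in I'\}\le1/K,\qquad \mu\{1\le t\le S-1\}\ge1-1/K .
\end{equation}

\emph{Step 2: the transport equation.} Let $\Box_n=D_\alpha g_n^{\alpha\beta}D_\beta$, so that $\Box_nu_n=-iaD_tu_n$. If $Q$ has order $0$, then $\la\Box_nu_n,Qu_n\ra\to0$. Replacing $\Box_n$ by $\Box_k$ changes this pairing by $O(\|g_n-g_k\|_{L^\infty(I\times B)})$. Letting $n\to\infty$ and then $k\to\infty$ gives $\int p\,\overline{\sigma(Q)}\,d\mu=0$. So $\mu$ is supported in $\{p=0\}$.

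If $Q=Q^*$ has order $1$ and principal symbol $q$, then
\begin{equation}\label{comm}
\la i[\Box_n,Q]u_n,u_n\ra=-2\operatorname{Re}\la aD_tu_n,Qu_n\ra\to-2\int a\tau q\,d\mu .
\end{equation}
For smooth $b$ we have
\[
[D_\alpha bD_\beta,Q]=[D_\alpha,Q]\,bD_\beta+D_\alpha[b,Q]D_\beta+D_\alpha b\,[D_\beta,Q],
\]
and $\|[b,Q]\|_{L^2\to L^2}\lesssim_Q\|b\|_{C^{1,1/2}}$. Indeed, by Taylor's formula $[b,Q]$ is the sum of $(\pa_\alpha b)[z^\alpha,Q]$, where $[z^\alpha,Q]$ has order $0$, and an operator with kernel $O(\|b\|_{C^{1,1/2}}|z-z'|^{3/2-5})$. This kernel is locally integrable in $\R^4$, so Schur's test applies. Thus replacing $\Box_n$ by $\Box_k$ changes the left side of \eqref{comm} by $O(\|g_n-g_k\|_{C^{1,1/2}(I\times B)})$. The same double limit gives
\[
\int(H_pq+2a\tau q)\,d\mu=0 .
\]

Let $Y=\R^3\times\mathbb S^3$. Let $W$ be the time-dependent vector field on $Y$ formed by the $x$ and $\zeta$ components of $-\tau\en^{-1}H_p$, the latter projected to the sphere. Take $q=\tau\phi$, with $\phi$ real and homogeneous of degree $0$. On $\{p=0\}$ we have $H_pq+2a\tau q=-\en\,(\pa_t+W+\lambda)\phi$. So the measure $\nu=\en\mu$ satisfies
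\begin{equation}\label{transport}
\int(\pa_t+W+\lambda)\phi\,d\nu=0,\qquad \phi\in C_c^\infty(I\times Y).
\end{equation}
The support of $\phi$ in $x$ is unrestricted because $\nu$ is supported in $\{r\le R_1\}$.

\emph{Step 3: characteristics.} The coefficients $W_k,\lambda_k$ are uniformly Lipschitz and converge locally uniformly to $W,\lambda$. Let $\Phi_t$ be the flow of $W$ starting at time $0$, and let $\cE(t,y)=\exp\int_0^t\lambda(s,\Phi_sy)\,ds$. Define $\Phi^k_t$ and $\cE_k$ in the same way. Given $\theta\in C_c^\infty(I)$ and $\psi\in C_c^\infty(Y)$, define smooth functions $\phi_k$ by
\[
\phi_k(t,\Phi_t^ky)=\frac{\theta(t)\psi(y)}{\cE_k(t,y)},\qquad\text{so that}\qquad
\big((\pa_t+W_k+\lambda_k)\phi_k\big)(t,\Phi^k_ty)=\frac{\theta'(t)\psi(y)}{\cE_k(t,y)} .
\]
They are bounded in $C^1$. Inserting them in \eqref{transport} and letting $k\to\infty$ gives $\int\theta'\psi\,\cE^{-1}d\tilde\nu=0$, where $\tilde\nu$ is $\nu$ written in the coordinates $(t,y)\mapsto(t,\Phi_ty)$. Therefore
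\[
d\tilde\nu=\cE(t,y)\,dt\,d\nu_0(y)
\]
for some measure $\nu_0\ge0$ on $Y$.

\emph{Step 4: the contradiction.} If $y\in\supp\nu_0$, the whole curve $(t,\Phi_ty)$, $t\in I$, lies in $\supp\nu\subset\{p=0,\ r\le R_1\}$. Since $\pa_\tau p\ne0$ there, we can choose $y_k\to y$ with $p_k(0,y_k)=0$. Then $\Phi^k_ty_k$ is a ray of $g_k$ with normalized covector, and it lies in $B$ for large $k$. By Lemma~\ref{rays}(b) and passage to the limit, $\cE(\cdot,y)$ satisfies \eqref{rayineq} on $I$ with constant $C_1$. Average this over $t_1\in(0,1)$ and $t_2\in(S-1,S)$, and integrate against $\nu_0$. We obtain
\[
\nu\{1\le t\le S-1\}\le C_1\,\nu\{t\in I'\}.
\]
As $\en\approx1$ on the sphere, $\mu$ satisfies the same bound with a constant $C_2$ independent of $S$ and $K$. This contradicts \eqref{mass} if $K=C_2+2$.
\end{proof}

\subsection{The Interior Estimate}

Set
\[
\cD=E[u](0)^{1/2}+E[u](T)^{1/2}+\|u\|_{L^2([0,T]\times B)}+\|Pu\|_N .
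\]

\begin{proposition}\label{interior}
Under Assumption~\ref{ray}, $\ \|\pa u\|_{L^2([0,T]\times B)}\lesssim\|\pa u\|_{L^2([0,T]\times A)}+\cD$.
\end{proposition}

\begin{proof}
Fix $S=16K$. Times within distance $S$ of $0$ or $T$ contribute $O(\cD)$ by \eqref{finite}, so we may assume $T>2S$. On $I=(s,s+S)\subset[0,T]$, let $v$ solve $Pv=Pu$ with zero data at time $s$. By \eqref{finite} and Hardy's inequality, $\|v\|_{H^1(I\times B)}\lesssim\|Pu\|_{L^1(I;L^2)}$. Lemma~\ref{local}, applied to $u-v$, yields
\[
\|\pa u\|_{L^2(I\times B)}^2\le4K\|\pa u\|_{L^2(I'\times B)}^2+C\big(\|\pa u\|^2_{L^2(I\times A)}+\|u\|^2_{L^2(I\times B)}+\|Pu\|^2_{L^1(I;L^2)}\big).
\]
Integrate over $0\le s\le T-S$ and use \eqref{window}:
\[
S\|\pa u\|_{L^2([S,T-S]\times B)}^2\le8K\|\pa u\|_{L^2([0,T]\times B)}^2+C\big(\|\pa u\|^2_{L^2([0,T]\times A)}+\cD^2\big).
\]
Add the two end intervals to the left side. Since $S=16K$, the first term on the right can then be absorbed.
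\end{proof}

\section{The Two Point Estimate}

\subsection{The Exterior Estimate}

Let $\chi(r)$ be smooth and non-decreasing, with $\chi=0$ for $r\le R_0$ and $\chi=1$ for $r\ge R_1$. We take it to be a fixed function of $r/R_0$. For $\rho\ge R_0$, define
\begin{gather*}
M(\rho)=\int_0^T\!\!\int\chi\Big(\frac{\rho\,|\pa u|^2}{(r+\rho)^2}+\frac{\rho\,u^2}{r(r+\rho)^3}\Big),\qquad
\cA=\int_0^T\!\!\int_B|u||\pa u|,\\
\cB=E[u](0)+E[u](T)+\int_0^T\!\!\int|Pu|\big(|\pa u|+\la x\ra^{-1}|u|\big).
\end{gather*}
With an absolute constant $C$, we have
\begin{equation}\label{shell}
\int_0^T\!\!\int_{\rho\le r\le2\rho}\chi\big(|\pa u|^2+r^{-2}u^2\big)\le C\rho M(\rho).
\end{equation}

\begin{proposition}\label{exterior}
There is an absolute constant $C$ such that $M(\rho)\le C(\cB+\cA/\rho)$ for all $\rho\ge R_0$.
\end{proposition}

\begin{proof}
All constants in this proof are absolute. Let $\mathcal L=g^{\alpha\beta}u_\alpha u_\beta$. For a vector field $Z$ and a function $\ell$ supported in $\{r\ge R_0\}$, where $a=0$, the product rule gives
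\[
Pu\,(Zu+\ell u)=\pa_\alpha\Big(\tfrac12Z^\alpha\mathcal L-g^{\alpha\beta}u_\beta(Zu+\ell u)\Big)+\mathcal K,
\]
where
\[
\mathcal K=g^{\alpha\beta}u_\beta(\pa_\alpha Z^\gamma)u_\gamma+\big(\ell-\tfrac12\pa_\gamma Z^\gamma\big)\mathcal L-\tfrac12(Zg^{\alpha\beta})u_\alpha u_\beta+g^{\alpha\beta}(\pa_\alpha\ell)u_\beta u .
\]
We choose
\[
f=\frac r{r+\rho},\qquad \nn=g^{\alpha\beta}(\pa_\alpha r)\pa_\beta,\qquad Z=\chi f\nn,\qquad \ell=\frac{\chi}{r+\rho}+\frac12\chi'f\,\nn r .
\]
Then $|Zu+\ell u|\le C(|\pa u|+\la x\ra^{-1}|u|)$. By Hardy's inequality $\int_{r\ge R_0}r^{-2}u^2\le4\int_{r\ge R_0}u_r^2$, the boundary terms at $t=0,T$ are at most $C(E[u](0)+E[u](T))$. Hence $\iint\mathcal K\le C\cB$.

Consider first the terms of $\mathcal K$ that contain a derivative of $\chi$. Those quadratic in $\pa u$ add up to $\chi'f(\nn u)^2\ge0$, because the multiples of $\mathcal L$ cancel. The others are supported in $B$ and bounded by $C\rho^{-1}|u||\pa u|$.

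The remaining terms carry the factor $\chi$. Replacing $g$ by $m$ in them costs at most
\[
\frac{C\kappa_j}{r+\rho}\,\chi\big(|\pa u|^2+r^{-2}u^2\big)\qquad\text{on }\{\rho_j\le r\le2\rho_j\},
\]
since $f'=\rho/(r+\rho)^2\le f/r=1/(r+\rho)$. For $g=m$ they equal $\chi$ times
\[
\frac{f'}2(u_t^2+u_r^2)+\Big(\frac fr-\frac{f'}2\Big)\big(|\nabla u|^2-u_r^2\big)-\frac{uu_r}{(r+\rho)^2}\ \ge\ \frac{f'}2|\pa u|^2-\frac{uu_r}{(r+\rho)^2}.
\]
An integration by parts in $r$ gives
\[
-\int\frac{\chi\,uu_r}{(r+\rho)^2}\,dx=\int\frac{(\chi f^2)'}{2r^2}\,u^2\,dx\ge\int\frac{\chi\rho\,u^2}{r(r+\rho)^3}\,dx .
\]
Collecting terms and using \eqref{shell}, we find
\begin{equation}\label{selfimprove}
M(\rho)\le C(\cB+\cA/\rho)+C\sum_{j\ge0}\kappa_j\frac{\rho_j}{\rho_j+\rho}M(\rho_j).
\end{equation}
We may assume $\cB>0$, increasing it slightly if necessary. Then $\Lambda=\sup_{\rho\ge R_0}M(\rho)/(\cB+\cA/\rho)$ is finite. Since
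\[
\frac{\rho_j}{\rho_j+\rho}\,(\cB+\cA/\rho_j)\le\cB+\cA/\rho,
\]
the bounds \eqref{selfimprove} and \eqref{kappa} give $\Lambda\le C+C\cc\Lambda$. So $\Lambda\le2C$.
\end{proof}

\subsection{Sufficiency of the Ray Condition}

Suppose Assumption~\ref{ray} holds. By \eqref{dual}, we have $\cA+\cB\lesssim\cD^2+\cD\|u\|_X$. By Proposition~\ref{exterior} and \eqref{shell}, the same quantity bounds the square of the $LE^1$ norm over $\{r\ge R_1\}$. This region contains $A$, so Proposition~\ref{interior} extends the bound to $B$. Together with \eqref{supenergy}, this gives $\|u\|_X^2\lesssim\cD^2+\cD\|u\|_X$. Therefore
\begin{equation}\label{twopointB}
\|u\|_X\lesssim\cD,
\end{equation}
which implies \eqref{twopoint}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The damping $\gamma a$ satisfies Assumption~\ref{gcc} with $\gamma\delta$ in place of $\delta$. For large $\gamma$, Lemma~\ref{rays}(a) applies, and \eqref{twopoint} holds for $P+(\gamma-1)a\pa_t$. The second claim follows because $\|a\pa_tu\|_{LE^*}\lesssim\|a\pa_tu\|_{L^2L^2}$.
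\end{proof}

\subsection{Necessity of the Ray Condition}

This subsection and the next are not used in the proof of ILED. The energy computation below is in the spirit of \cite{Sb15}.

Suppose \eqref{twopoint} holds, and let $(z(t),\zeta(t))$ be a ray in $\overline B_{R_0}$ during $[t_1,t_2]$. Since $\lambda$ is bounded, we may assume $t_2-t_1>2$. The Gaussian beam construction \cite{Ral82} provides smooth complex functions $\varphi$ and $b$ with the following properties:
\begin{itemize}
\item on the ray, $\varphi$ is real, $d\varphi=\zeta(t)$ and $b\ne0$;
\item $b$ is supported near the ray, and $\operatorname{Im}\varphi\ge c|x-x(t)|^2$ on its support, for some $c>0$;
\item $u_h=h^{1/4}be^{i\varphi/h}$ satisfies $\|Pu_h\|_{L^\infty([t_1,t_2];L^2)}\to0$ as $h\to0$.
\end{itemize}
Uniformly in $t$, we then have $u_h\to0$ and $\pa u_h-ih^{-1}\zeta(t)u_h\to0$ in $L^2$. Also $h^{-2}|u_h(t)|^2dx\to w(t)\delta_{x(t)}$ with $w>0$. So $E[u_h](t)$ converges to $E_\infty(t)=\frac12w(t)\en(z(t),\zeta(t))$. Passing to the limit in the integrated form of \eqref{energy} gives $\dot E_\infty=\lambda E_\infty$. We may thus take $\cE=E_\infty$.

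Let $\theta\in C_c^\infty((t_1,t_2))$ equal $1$ on $[t_1+1,t_2-1]$, with $\theta,\theta',\theta''=O(1)$. Then
\[
\limsup_{h\to0}\|P(\theta u_h)\|_{L^1L^2}^2\lesssim\cE(t_1)+\cE(t_2).
\]
Apply \eqref{twopoint} to $\theta u_h$ with $T=t_2$, and let $h\to0$. This gives $\int_{t_1+1}^{t_2-1}\cE\lesssim\cE(t_1)+\cE(t_2)$. Since $\lambda$ is bounded, \eqref{rayineq} follows. This completes the proof of Theorem~\ref{main}(i). \qed

\subsection{A Counterexample}\label{sec:example}

We prove Theorem~\ref{main}(iii) by direct computation. Let $(\varrho,\vartheta,x_3)$ be cylindrical coordinates. Let $s\in(-\pi,\pi]$ equal $\vartheta-t$ modulo $2\pi$, and let $w=1-s$. Choose $\psi\in C_c^\infty((-\frac14,\frac14)^3)$ with $0\le\psi\le1$ and $\psi=1$ on $(-\frac18,\frac18)^3$. Set
\[
P=\pa_t^2-\nabla\cdot\mathsf v^2\nabla+a\pa_t,\qquad \mathsf v=1+\psi(\varrho-1,s,x_3)(\varrho w-1),
\]
where $a=1$ on $B_2$ and $\supp a\subset B_3$. The speed $\mathsf v$ is smooth, periodic in $t$, between $\frac12$ and $2$, and equal to $1$ outside $B_{3/2}$. So our standing hypotheses hold with any $R_0\ge3$.

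Outside $B_2$, rays are straight lines with unit speed, and a ray that leaves $B_2$ never returns. A ray in $\overline B_{R_0}$ therefore spends time at most $4R_0$ outside $B_2$. Hence Assumption~\ref{gcc} holds with $L=8R_0$ and $\delta=\frac12$.

For a non-zero $\psi_0\in C_c^\infty((-\frac18,\frac18)^3)$ and $t\ge0$, put
\[
\varphi=e^ts,\qquad b=(e^tw)^{-1/2}\psi_0(\varrho-1,\varphi,x_3),\qquad u_h=h\,b\,e^{i\varphi/h}.
\]
Near $\supp b$ we have $\mathsf v=\varrho w$ and $a=1$. There, with $V=\pa_t+w\pa_\vartheta$,
\[
\varphi_t=-e^tw,\qquad \mathsf v|\nabla\varphi|=e^tw,\qquad P\varphi=-e^t,\qquad V\varphi=0,\qquad V(e^tw)=e^t .
\]
The first two identities give the eikonal equation, and the last two give $2wVb+b=0$. Consequently
\[
e^{-i\varphi/h}Pu_h=h^{-1}\big(\mathsf v^2|\nabla\varphi|^2-\varphi_t^2\big)b-ie^t\big(2wVb+b\big)+hPb=hPb .
\]

Fix $T$ and let $h\to0$. Then $u_h$ and $Pu_h$ tend to zero uniformly, and are supported in $B_2$. On the other hand,
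\[
\|\pa u_h(t)\|_{L^2}^2\to\int|b|^2|\pa\varphi|^2dx\approx1,
\]
with constants independent of $t$ and $T$. Indeed, the integrand has size $e^t|\psi_0|^2$, and $ds=e^{-t}d\varphi$. So in the limit the left sides of \eqref{twopoint} and \eqref{iled} are at least $cT^{1/2}$, while the right sides are bounded independently of $T$. Both estimates fail. \qed

\begin{remark}
Along the ray $x(t)=(\cos t,\sin t,0)$ the frequency grows like $e^t$, and $\lambda=1-a=0$. The argument in \cite[Section 3.1]{AT} makes the damping large by rescaling, and treats the derivatives of the rescaled metric as bounded independently of the scale. However, rescaling multiplies $a$ and $\pa g$ by the same factor.
\end{remark}

\section{Local Energy Decay}

We now prove Theorem~\ref{main}(ii). Throughout, $\|\pa_tg\|_{L^\infty}\le\epsilon$. We must remove $E[u](T)$ and $\|u\|_{L^2([0,T]\times B)}$ from \eqref{twopointB}.

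\subsection{Almost Conservation of Energy}

\begin{lemma}\label{almost}
If $\epsilon\le(2R_0)^{-2}$, then
\[
\|\pa u\|_{L^\infty L^2}^2+\|\sqrt a\,u_t\|_{L^2L^2}^2\lesssim E[u](0)+\|Pu\|_N\|u\|_X+\epsilon^{1/2}\|u\|_X^2 .
\]
\end{lemma}

\begin{proof}
Choose $k\ge1$ with $\rho_k\le\epsilon^{-1/2}<2\rho_k$. The part of $\iint|\pa_tg||\pa u|^2$ with $r\le\rho_k$ is $O(\epsilon\rho_k\|u\|_X^2)$. By \eqref{kappa}, \eqref{shell} and Proposition~\ref{exterior}, the rest is at most
\[
C\sum_{j\ge k}\kappa_jM(\rho_j)\le C'\cc\,(\cB+\cA/\rho_k),
\]
with $C,C'$ absolute. Also $\cA\lesssim\|u\|_X^2$. We insert these bounds in \eqref{energy}, absorb the term $C'\cc E[u](T)$, and use \eqref{dual}. This bounds $E[u](T)+\|\sqrt a\,u_t\|_{L^2L^2}^2$ as claimed. The same argument on $[0,t]$ bounds $E[u](t)$.
\end{proof}

\subsection{The Lower Order Term}

We use two standard facts. Let $g^{ij}$ be real, symmetric, Lipschitz and uniformly elliptic in $B_\rho$, and let $v\in H^1(B_\rho)$.
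\begin{itemize}
\item \emph{Unique continuation} \cite[Theorem 17.2.6]{Hor}. If $|\pa_i(g^{ij}\pa_jv)|\le C(|v|+|\nabla v|)$ and $v$ vanishes on a non-empty open set, then $v=0$.
\item \emph{Local boundedness} \cite[Theorem 8.17]{GT}. If $\pa_i(g^{ij}\pa_jv)=0$, then $\sup_{B_{\rho/4}}|v|\le C\rho^{-3/2}\|v\|_{L^2(B_\rho)}$, where $C$ depends only on the ellipticity bounds.
\end{itemize}
Let $P_s$ be $P$ with the metric frozen at $g_s=g(s,\cdot)$. Let $P_{s,\omega}$ be $P_s$ with $\pa_t$ replaced by $i\omega$.

\begin{lemma}\label{elliptic}
There is a constant $C_3$, and for each $\rho\ge6R_0$ a constant $K_\rho\ge1$, such that for all $s\ge0$, $\omega\in\R$ and $v\in H^1(B_\rho)$,
\begin{align*}
\|v\|_{L^2(B)}\le{}& C_3\rho^{-3/2}\|v\|_{L^2(B_\rho)}+\rho^{-2}\|(\omega v,\nabla v)\|_{L^2(B_\rho)}\\
&+K_\rho\big(\la\omega\ra^{-1}\|P_{s,\omega}v\|_{H^{-1}(B_\rho)}+\|\sqrt a\,\omega v\|_{L^2}\big).
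\end{align*}
\end{lemma}

\begin{proof}
Fix $\rho$ and suppose there is no such $K_\rho$. Then there are frozen metrics $g_n$, numbers $\omega_n$ and functions $v_n$ with $\|v_n\|_{L^2(B)}=1$ that violate the estimate for $K_\rho=n$. It follows that $v_n$ is bounded in $H^1(B_\rho)$ and $|\omega_n|\le\rho^2$. Along a subsequence, $\omega_n\to\omega$, the $g_n$ converge uniformly to a Lipschitz metric, and $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. Writing $P_\omega$ for the limit operator, we have
\[
P_\omega v=0,\qquad \sqrt a\,\omega v=0,\qquad C_3\rho^{-3/2}\|v\|_{L^2(B_\rho)}\le1=\|v\|_{L^2(B)} .
\]
If $\omega\ne0$, then $v$ vanishes on $\{a>0\}$. Unique continuation gives $v=0$, a contradiction. If $\omega=0$, then $\pa_i(g^{ij}\pa_jv)=0$. Since $B\subset B_{\rho/4}$, local boundedness gives $\|v\|_{L^2(B)}\le C'\rho^{-3/2}\|v\|_{L^2(B_\rho)}$, with $C'$ independent of $\rho$. This is a contradiction if $C_3=2C'$.
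\end{proof}

\begin{proposition}\label{lower}
For each $\rho\ge6R_0$ there are $\epsilon_\rho,C_\rho>0$ such that, if $\epsilon\le\epsilon_\rho$, then
\[
\|u\|_{L^2([0,T]\times B)}^2\le\frac C\rho\|u\|_X^2+C_\rho\big(\|\pa u\|_{L^\infty L^2}^2+\|\sqrt a\,u_t\|_{L^2L^2}^2+\|Pu\|_N^2+\|Pu\|_N\|u\|_X\big),
\]
where $C$ does not depend on $\rho$.
\end{proposition}

\begin{proof}
Implicit constants in this proof are independent of $\rho$. Let $S=K_\rho\rho^2$ and $\epsilon_\rho=S^{-2}$. By Hardy's inequality, times within distance $S$ of $0$ or $T$ contribute $O(S\|\pa u\|^2_{L^\infty L^2})$. So we may assume $T>2S$.

Fix $\theta\in C_c^\infty((0,1))$ with $\int\theta^2=1$. For $I=[s,s+S]\subset[0,T]$, put $\theta_s(t)=\theta((t-s)/S)$. Then
\[
P_s(\theta_su)=\theta_sPu+G+\pa_\alpha G^\alpha,
\]
where
\[
G=\theta_s'\,(au-g^{0\beta}u_\beta),\qquad G^\alpha=\theta_s(g-g_s)^{\alpha\beta}u_\beta-\theta_s'\,g_s^{\alpha0}u .
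\]
Since $|g-g_s|\le\epsilon S\le S^{-1}$ on $I$, we have $|G|+|G^\alpha|\lesssim S^{-1}(|u|+|\pa u|)$. The Fourier transform $v(\omega)$ of $\theta_su$ in $t$ satisfies
\[
\la\omega\ra^{-1}\|P_{s,\omega}v(\omega)\|_{H^{-1}(B_\rho)}\lesssim\la\omega\ra^{-1}\|Pu\|_{L^1(I;L^2)}+\|\widehat G(\omega)\|_{L^2(B_\rho)}+\sum_\alpha\|\widehat{G^\alpha}(\omega)\|_{L^2(B_\rho)} .
\]
Apply Lemma~\ref{elliptic}, square, and integrate in $\omega$. By Plancherel's theorem and $K_\rho/S=\rho^{-2}$,
\begin{align*}
\|\theta_su\|_{L^2(I\times B)}^2\lesssim{}&\rho^{-3}\|u\|_{L^2(I\times B_\rho)}^2+\rho^{-4}\|u\|_{H^1(I\times B_\rho)}^2\\
&+K_\rho^2\big(\|\sqrt a\,u_t\|_{L^2(I\times\R^3)}^2+\|Pu\|_{L^1(I;L^2)}^2\big).
\end{align*}
Now integrate over $0\le s\le T-S$ and divide by $S$. Using \eqref{window} and $\|u\|_{H^1([0,T]\times B_\rho)}^2\lesssim\rho^3\|u\|_X^2$, we get
\[
\|u\|_{L^2([S,T-S]\times B)}^2\lesssim\rho^{-3}\|u\|_{L^2([0,T]\times B_\rho)}^2+\rho^{-1}\|u\|_X^2+K_\rho^2\big(\|\sqrt a\,u_t\|_{L^2L^2}^2+S\|Pu\|_N^2\big).
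\]
The first term on the right is controlled by Proposition~\ref{exterior}:
\[
\rho^{-3}\|u\|_{L^2([0,T]\times B_\rho)}^2\lesssim M(\rho)+\rho^{-3}\|u\|_{L^2([0,T]\times B)}^2\lesssim\cB+\rho^{-1}\|u\|_X^2 .
\]
Finally, $\cB\lesssim\|\pa u\|_{L^\infty L^2}^2+\|Pu\|_N\|u\|_X$ by \eqref{dual}.
\end{proof}

\subsection{Conclusion of the Proof}

Suppose Assumption~\ref{gcc} holds and $\epsilon\le\epsilon_1\delta$. By Lemma~\ref{rays}(a), Assumption~\ref{ray} holds, and hence so does \eqref{twopointB}, with constants independent of $\epsilon$. For $\epsilon\le\min(\epsilon_\rho,(2R_0)^{-2})$, combining \eqref{twopointB} with Proposition~\ref{lower} and Lemma~\ref{almost} gives
\[
\|u\|_X^2\le\frac C\rho\|u\|_X^2+C_\rho'\big(E[u](0)+\|Pu\|_N^2+\|Pu\|_N\|u\|_X+\epsilon^{1/2}\|u\|_X^2\big).
\]
First fix $\rho\ge6R_0$ with $C/\rho\le\frac14$. Then choose $\epsilon_0$ below the preceding thresholds, with $C'_\rho\epsilon_0^{1/2}\le\frac14$. Both multiples of $\|u\|_X^2$ are absorbed, and Young's inequality gives \eqref{iled}. \qed

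\begin{thebibliography}{99}

\bibitem{AT} N. Arsenault and M. Tohaneanu, \emph{Local energy decay for non-stationary damped wave operators}, arXiv:2606.20879.

\bibitem{BLR92} C. Bardos, G. Lebeau and J. Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. 30 (1992), 1024--1065.

\bibitem{BR14} J.-M. Bouclet and J. Royer, \emph{Local energy decay for the damped wave equation}, J. Funct. Anal. 266 (2014), 4538--4615.

\bibitem{BDL24} N. Burq, B. Dehman and J. Le Rousseau, \emph{Measure propagation along a $C^0$-vector field and wave controllability on a rough compact manifold}, Anal. PDE 17 (2024).

\bibitem{CR08} F. Colombini and J. Rauch, \emph{Smooth localized parametric resonance for wave equations}, J. Reine Angew. Math. 616 (2008), 1--14.

\bibitem{Ger91} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations 16 (1991), 1761--1794.

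\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Kle} P. Kleinhenz, \emph{Sharp conditions for exponential and non-exponential uniform stabilization of the time-dependent damped wave equation}, arXiv:2309.15005.

\bibitem{KM} P. Kleinhenz and M. McNulty, \emph{Integrated local energy decay for waves with time-dependent damping}, arXiv:2510.00179.

\bibitem{Kof} C. Kofroth, \emph{Integrated local energy decay for the damped wave equation on stationary space-times}, arXiv:2204.11339.

\bibitem{Leb96} G. Lebeau, \emph{\'Equation des ondes amorties}, in Algebraic and Geometric Methods in Mathematical Physics, Kluwer, 1996, 73--109.

\bibitem{MS06} J. Metcalfe and C. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. 38 (2006), 188--209.

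\bibitem{MST20} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020), 821--883.

\bibitem{MT12} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012), 1183--1237.

\bibitem{Mor68} C. Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{PR89} G. Popov and T. Rangelov, \emph{Exponential growth of the local energy for moving obstacles}, Osaka J. Math. 26 (1989), 881--895.

\bibitem{Ral69} J. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. 22 (1969), 807--823.

\bibitem{Ral82} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies in Partial Differential Equations, MAA Stud. Math. 23, 1982, 206--248.

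\bibitem{RT74} J. Rauch and M. Taylor, \emph{Exponential decay of solutions to hyperbolic equations in bounded domains}, Indiana Univ. Math. J. 24 (1974), 79--86.

\bibitem{Sb15} J. Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE 8 (2015), 1379--1420.

\bibitem{St05} J. Sterbenz, \emph{Angular regularity and Strichartz estimates for the wave equation}, with an appendix by I. Rodnianski, Int. Math. Res. Not. 2005, no. 4, 187--231.

\bibitem{Tar90} L. Tartar, \emph{H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 193--230.

\end{thebibliography}
\end{document}
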